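# Tracking a Signal at the Rate of Its Changes: The Minimax Error of Dynamic Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing time-uniform guarantees for tracking an $S$-sparse signal in $\mathbb R^N$ from noisy compressed measurements require a number of measurements per frame that grows at least linearly in $S$. We determine what is needed when at most $K$ coefficients change per frame, by arbitrary amounts. With $M$ measurements per frame and Gaussian noise of energy $\sigma^2$, the optimal steady-state error is $\sigma(e^{\Theta(\rho)}-1)$, where $\rho^2=K\log(N/K)\log(2S/K)/M$. This holds whenever $C_0K\log(N/K)\le M\le N$, and it includes dense signals. In particular, order $K\log(N/K)\log(2S/K)$ measurements per frame are necessary and sufficient to keep the error at the noise level for all time. A recursive thresholding algorithm attains the upper bound. The lower bound applies to all nonadaptive measurement matrices and all causal estimators.

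## I. Introduction

Compressed sensing estimates a sparse vector from few linear measurements. In its dynamic form, an $S$-sparse target $a^\dagger[t]\in\mathbb R^N$ is observed through a stream

$$y[t]=\Phi_t\,a^\dagger[t]+\epsilon[t]\in\mathbb R^M,\qquad t=1,2,\dots,\tag{1}$$

and each frame must be estimated as it arrives. Balavoine, Rozell and Romberg [1] gave time-uniform error bounds for soft-thresholding in this setting. Their analysis, like those in [4] and [5], needs a restricted isometry of order at least $S$ in every frame. Yet a central aim of the field has been to use the past to save measurements [2], [3]. If only $K\ll S$ coefficients change per frame, the sampling rate should ideally be governed by $K$. Without noise this is easy, since each increment can be recovered exactly. With noise, the errors in the increments accumulate.

We find the best accuracy that can be sustained over an infinite horizon. Let $\mathcal E$ be the minimax steady-state ratio of the root-mean-square error to the noise level. For $C_0K\log(N/K)\le M\le N$ we prove

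$$e^{c\rho}-1\le\mathcal E\le e^{C\rho}-1,\qquad \rho=\sqrt{\frac{K\log(N/K)\,\log(2S/K)}{M}},\tag{2}$$

with absolute constants $c,C,C_0>0$. Three consequences follow.

- Order $K\log(N/K)\log(2S/K)$ measurements per frame are necessary and sufficient for $\mathcal E\le1$. The sparsity of the target enters only through a logarithm.
- For $S=K$, (2) is the static minimax rate. For a dense target ($S=N$), the measurement cost is $K\log^2(N/K)$.
- Order $K\log(N/K)$ measurements, the cost of recovering one increment, still keep the error on a dense target bounded. The optimal noise amplification is then $\exp\Theta\big(\sqrt{\log(N/K)}\big)$.

Section II reviews earlier work. Section III gives the model, the algorithm and the two main theorems. The proofs are in the appendices.

## II. Background and Related Work

We first recall the static results that we use, and then turn to the dynamic problem.

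### A. Static recovery

A matrix $\Psi$ has the restricted isometry property (RIP) with parameters $(s,\delta)$ if $|\|\Psi x\|^2-\|x\|^2|\le\delta\|x\|^2$ for all $s$-sparse $x$. For $N\ge2K$ and $m\ge CK\log(N/K)$, there is an $m\times N$ matrix with entries $\pm m^{-1/2}$ and RIP parameters $(4K,1/4)$ [10]. Given $y=\Psi v+\epsilon$ with $v$ $K$-sparse, iterative hard thresholding [11], [12] computes

$$v^{0}=0,\qquad v^{l+1}=\mathcal T_K\big(v^l+\Psi^T(y-\Psi v^l)\big),\tag{3}$$

where $\mathcal T_s$ keeps the $s$ entries of largest magnitude. With $M$ measurements, unit columns and Gaussian noise of energy $\sigma^2$, the minimax squared error for a $K$-sparse vector is of order $\sigma^2K\log(N/K)/M$ [13].

### B. Related work

One line of work seeks error bounds that do not grow with time. For streaming soft-thresholding, [1] bounds the steady-state error in terms of the threshold, the noise and the speed of the target. A related bound for $\ell_1$ filtering with a dynamical model appears in [5]. Zhan and Vaswani [4] prove stability of modified compressed sensing when the support changes slowly and few coefficients are small. They also point out that, for Gaussian noise, the natural goal is a time-invariant bound on the expected error, which is hard to obtain for $\ell_1$ methods. These results allow all active coefficients to move, and all of them need $M\ge S$.

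A second line assumes sparse increments, as we do [6]. Ba, Babadi, Purdon and Brown [7] recover a finite sequence by a batch convex program, under RIP conditions set by the sparsity of the increments. Mota et al. [8] give a recursive method with guarantees for noiseless finite sequences. Gao and Wang [9] locate sparse changes of a dense regression vector offline. We know of no earlier characterization of the error of causal estimation over an infinite horizon in this model.

Our algorithm borrows several ideas. Differences of measurements taken with a fixed matrix are used in [14]. Treating a gradient step as a noisy view of the target is basic to message passing [15], and estimating the error from held-out measurements is studied in [16]. Our window selection is a form of Lepski's method [17], [18], close to adaptive windowing [19] and multiscale segmentation [20]. Our column scaling resembles exponential power allocation [21] and the random weights of precision sampling [22].

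## III. Tracking a Target with Sparse Changes

This section defines the minimax error and states matching upper and lower bounds for it.

### A. Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_0$ for the number of nonzero entries, and $x_\Gamma$ for the restriction of $x$ to an index set $\Gamma$. Time intervals consist of integers. The letters $c,C$ denote positive absolute constants whose values may change. Throughout, $1\le K\le S\le N$ and $n=N/K\ge2$.

Given weights $w_t>0$, a sequence $f$ and an interval $I$, we set

$$w(I)=\sum_{t\in I}w_t,\qquad \bar f(I)=\frac1{w(I)}\sum_{t\in I}w_tf[t].$$

A *run* of $f$ in $I$ is a maximal subinterval on which $f$ is constant.

### B. Signal model

A *target* is any deterministic sequence with

$$\|a^\dagger[t]\|_0\le S,\qquad\|a^\dagger[t+1]-a^\dagger[t]\|_0\le K\qquad\forall t\ge1.$$

The first frame is unknown. No upper or lower bound is placed on the amplitudes or on their changes. The noise vectors are independent with law $\mathcal N(0,\frac{\sigma^2}{M}\mathrm{Id})$, so that $\mathbb E\|\epsilon[t]\|^2=\sigma^2>0$.

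A *scheme* consists of matrices $\Phi=(\Phi_t)$ and estimates $a[t]$. The matrices have columns of norm at most one. They may be random, independently of the noise. The estimate $a[t]$ is a function of $\Phi$ and $y[1],\dots,y[t]$. The parameters $K,S,\sigma$ are known. We define

$$\mathcal E=\inf_{\text{schemes}}\ \limsup_{T\to\infty}\ \sup_{\text{targets}}\ \frac1\sigma\Big(\mathbb E\|a[T]-a^\dagger[T]\|^2\Big)^{1/2}.$$

### C. Accuracy of a recursive tracker

We rescale so that $\sigma=1$, and put

$$m=\lfloor M/4\rfloor,\qquad J=\lceil\log_2n\rceil,\qquad L=2^J,\qquad\Lambda=1400\log n.$$

Draw once a matrix $D=\mathrm{diag}(e^{-\rho\omega_i})$, with the $\omega_i$ independent and uniform on $[0,1]$. The matrix $2\Phi_t$ stacks the four blocks $\Psi$, $E_t$, $B'_tD$ and $B_tD$, padded with zero rows. Here $\Psi$ is the fixed matrix of Section II-A. The block $E_t$ reads $K$ coordinates in cyclic order, so any $L$ consecutive frames read every coordinate. The $m\times N$ matrices $B'_t,B_t$ have independent uniform entries $\pm m^{-1/2}$, drawn afresh in each frame.

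Let $y^1,\dots,y^4$ be the corresponding blocks of $2y$. Their noise vectors $\epsilon^1,\dots,\epsilon^4$ have entries of variance $4/M\le1/m$. Starting from $a[0]=g[0]=0$, the tracker performs five steps in frame $t$.

1. **Predict.** Apply $\lceil\log_2(1+2\|d\|)\rceil$ iterations of (3) to $d=y^1[t]-y^1[t-1]$, and call the result $\hat v[t]$. Take $\hat v[1]=0$. Set $p[t]=D(a[t-1]+\hat v[t])$.
2. **Update a coarse estimate.** Let $g[t]$ be $g[t-1]+\hat v[t]$, with the coordinates read by $E_t$ replaced by $y^2[t]$.
3. **Take one gradient step and weigh it.** Set
$$z[t]=p[t]+B_t^T\big(y^4[t]-B_tp[t]\big),\qquad w_t=\frac{m}{1+2\|y^3[t]-B'_tp[t]\|^2}.$$
4. **Average.** An interval $I$ is *flat* for coordinate $i$, with *center* $b\in\mathbb R$, if
$$|\bar z_i(I')-b|\le\sqrt{\Lambda/w(I')}\quad\text{for all intervals }I'\subseteq I.$$
Let $\hat I_i[t]$ be the longest flat interval that ends at $t$ and has length at most $L$. Set $\hat u_i[t]=\bar z_i(\hat I_i[t])$.
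5. **Threshold.** Project $\mathcal T_S(\hat u[t])$ onto the ball of radius $n^2$ around $Dg[t]$. Multiply by $D^{-1}$ to obtain the output $a[t]$.

Step 4 only maintains intersections of real intervals, one for each coordinate and starting time. Apart from Step 1, a frame therefore costs $O(MN+N^2/K)$ operations. The state has size $O(N^2/K)$ at all times.

**Theorem 1.** *There are absolute constants $C_0,C$ such that the following holds whenever $C_0K\log n\le M\le N$. For every target and every $T\ge10n$:*

1. *The output of the tracker satisfies*
$$\Big(\mathbb E\|a[T]-a^\dagger[T]\|^2\Big)^{1/2}\le\sigma\big(e^{C\rho}-1\big).$$
2. *If the tracker is run with $D=\mathrm{Id}$, then with probability at least $1-2n^{-30}$, at least nine tenths of the frames $t\in(T-L,T]$ satisfy*
$$\|a[t]-a^\dagger[t]\|^2\le C\sigma^2\,\frac{K\log(N/K)}{M}.$$

The proof is in Appendix C. By part 2, most frames of even a dense target can be estimated as accurately as a single $K$-sparse vector. The larger error in (2) is the cost of a guarantee at every time.

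The form of the bound has a heuristic explanation. A change made $r$ frames ago cannot be located if its squared amplitude is well below $\sigma^2\log n/(rM)$. Summing over $K$ changes of each age $r\le S/K$ gives $\sigma^2\rho^2$. When $\rho>1$, old undetected changes act as extra noise and hide larger recent ones. This compounds to a factor $e^{C\rho^2}$. The random scaling leaves only a fraction $1/\rho$ of the changes near their detection threshold, which lowers the exponent to $C\rho$. Undoing the scaling costs a further factor $e^\rho$.

### D. Limits on every scheme

The next theorem shows that no other nonadaptive design or causal estimator improves on this, apart from the constant.

**Theorem 2.** *There are absolute constants $c,C$ such that, if $n\ge C$, then*

1. *$\mathcal E\ge c\rho$ for every $M$; and*
2. *$\mathcal E\ge e^{c\rho}-1$ for every $M\ge K\log n$.*

The proof is in Appendix D. It builds a random target whose changes have amplitudes that decrease with age. If a scheme tracks this target accurately, a single frame must carry information about changes on all time scales at once. The capacity of the Gaussian channel limits that information. Theorems 1 and 2 together give (2).

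## IV. Conclusions

The minimax error of tracking a target with sparse changes is determined by the single parameter $\rho$, up to absolute constants in the exponent. The required sampling rate is proportional to the number of changes, up to two logarithmic factors that cannot be removed. A recursive algorithm with bounded memory attains this rate.

The upper bound assumes exactly sparse increments and a target that does not depend on the random matrices. We have not optimized the constants or tested the algorithm numerically. The sharp error for $M<C_0K\log(N/K)$ remains open, as does the effect of adding a dense drift of the kind studied in [1].

## Appendix A: Martingale Inequalities

We use Ville's inequality: a nonnegative supermartingale that starts at one ever reaches $e^x$ with probability at most $e^{-x}$.

**Lemma 1.** *Let $(\mathcal F_t)$ be a filtration. Suppose that $w_t>0$ is $\mathcal F_t$-measurable, $\xi[t]$ is $\mathcal F_{t+1}$-measurable, and $\mathbb E[e^{\alpha w_t\xi[t]}\mid\mathcal F_t]\le e^{\alpha^2w_t/2}$ for all real $\alpha$.*

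*(a) Fix $r$ and $x>0$. With probability at least $1-e^{-x}$, for all $t\ge r$,*
$$w([r,t])\,\bar\xi([r,t])^2+\sum_{s=r}^tw_s\,\bar\xi([r,s])^2\le16\Big(x+1+\log\frac{w([r,t])}{w_r}\Big).$$

*(b) Fix an interval $H$ and numbers $W,\beta>0$ such that $w(H)\le\beta W$ almost surely. Let $\zeta$ be the maximum of $W\bar\xi(I)^2$ over intervals $I\subseteq H$ with $w(I)\ge W$, or zero if there are none. Then $\mathbb Ee^{\zeta/26}\le2\beta+3$.*

*Proof.* (a) Put $Q_t=w([r,t])\bar\xi([r,t])^2$, $Q_{r-1}=0$ and $f_t=w_t/w([r,t])\in(0,1]$. Use the identity $e^{\theta q^2}=\mathbb Ee^{\sqrt{2\theta}qZ}$, with $Z$ standard normal, and integrate first over $\xi[t]$. For $\mathcal F_t$-measurable $\theta\ge0$ with $2\theta f_t<1$, this gives

$$\mathbb E[e^{\theta Q_t}\mid\mathcal F_t]\le(1-2\theta f_t)^{-1/2}\exp\frac{\theta(1-f_t)Q_{t-1}}{1-2\theta f_t}.$$

Take $\theta=(2+f_t)/16$. Then $2\theta f_t\le3f_t/8$ and $\theta(1-f_t)\le(1-f_t/2)/8$, so the right side is at most $e^{f_t+Q_{t-1}/8}$. Hence

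$$\exp\Big(\frac{Q_t}8+\sum_{s=r}^t\frac{f_sQ_s}{16}-\sum_{s=r}^tf_s\Big)$$

is a supermartingale. Apply Ville's inequality, and note that $f_sQ_s=w_s\bar\xi([r,s])^2$ and $\sum_sf_s\le1+\log(w([r,t])/w_r)$.

(b) For $k=0,\dots,\lfloor\beta\rfloor$, let $r_k$ be the first time in $H$, if any, before which $H$ has accumulated weight at least $kW$. These are stopping times. Apply Ville's inequality with $\alpha=\pm\sqrt{x/W}$. Outside an event of probability $2(\beta+1)e^{-x}$,

$$\Big|\sum_{s=r_k}^tw_s\xi[s]\Big|\le\sqrt{xW}+\tfrac12\sqrt{x/W}\;w([r_k,t])\qquad\text{for all }k,t.$$

Any $I=[s,t]\subseteq H$ equals $[r_k,t]\setminus[r_k,s-1]$ for some $k$ with $w([r_k,s-1])<W$. If $w(I)\ge W$, subtraction gives $|\bar\xi(I)|\le3.5\sqrt{x/W}$. Thus $\mathbb P(\zeta>13x)\le2(\beta+1)e^{-x}$, and integration gives the claim. ∎

## Appendix B: Lemmas

In this appendix and the next, $\sigma=1$ and the hypotheses of Theorem 1 hold. Taking $C_0$ large makes $n$ and $m/\log n$ as large as we wish, and makes

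$$\eta=K\Lambda/m$$

as small as we wish. The first lemma is standard [12].

**Lemma 2.** *If $x$ is $s$-sparse, then $\|\mathcal T_s(z)-x\|\le2\max_{|\Gamma|\le2s}\|(z-x)_\Gamma\|$. Moreover, for $t\ge2$ the increment $v[t]=a^\dagger[t]-a^\dagger[t-1]$ satisfies*
$$\|\hat v[t]-v[t]\|\le1+8\|\epsilon^1[t]-\epsilon^1[t-1]\|.$$

*Proof.* Let $\Gamma$ be the union of the supports of $x$ and $\mathcal T_s(z)$. Then $\mathcal T_s(z)$ is at least as close to $z_\Gamma$ as $x$ is, and the first claim follows from the triangle inequality.

Let $\epsilon=\epsilon^1[t]-\epsilon^1[t-1]$, so that $d=\Psi v+\epsilon$. The first claim and the RIP give $\|v^{l+1}-v\|\le\frac12\|v^l-v\|+3\|\epsilon\|$. Therefore $\|v^l-v\|\le2^{-l}\|v\|+6\|\epsilon\|$. Finally, $\|v\|\le2\|d\|+2\|\epsilon\|$. ∎

Fix a target and a time $T\ge10n\ge5L$. Put $H_j=(T-2^{j+2},T]$ and $H=H_J$. Define

$$u[t]=Da^\dagger[t],\quad\xi[t]=z[t]-u[t],\quad e[t]=\hat u[t]-u[t],\quad\Delta_t=\max_{|\Gamma|\le2S}\|e_\Gamma[t]\|.$$

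We call coordinate $i$ *regular* if, for all $[r,t]\subseteq H$,

$$w([r,t])\,\bar\xi_i([r,t])^2+\sum_{s=r}^tw_s\,\bar\xi_i([r,s])^2\le\Lambda.\tag{4}$$

**Lemma 3.** *We have $\mathbb E\|g[T]-a^\dagger[T]\|^4\le Cn^4$. There is an event $\mathcal G$ of probability at least $1-2n^{-30}$ on which, for all $t\in H$,*

$$\|D(a[t]-a^\dagger[t])\|\le2\Delta_t,\qquad1\le\frac m{w_t}\le\min\{n^5,\ C(1+\Delta_{t-1}^2)\},\tag{5}$$

$$\sum_{i\text{ not regular}}w_te_i[t]^2\le K.\tag{6}$$

*On $\mathcal G$, each $\xi_i$ agrees on $H$ with a sequence $\xi'_i$ that satisfies the hypotheses of Lemma 1.*

*Proof.* For $t\ge L$, each coordinate was read during $(t-L,t]$. Hence

$$\|g[t]-a^\dagger[t]\|\le\sum_{s\in(t-L,t]}\|\epsilon^2[s]\|+\sum_{s\in(t-L+1,t]}\|\hat v[s]-v[s]\|.$$

With Lemma 2, this gives the moment bound.

Let $h[t]=u[t]-p[t]$. Let $\mathcal G'$ be the event that $\|\epsilon^1[t]\|,\|\epsilon^2[t]\|\le2$ for $t\in(T-5L,T]$ and that

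$$1+\|h[t]\|^2\le m/w_t\le5(1+\|h[t]\|^2)\qquad\forall t\in H.\tag{7}$$

Given $h[t]$, the entries of $B'_th[t]+\epsilon^3[t]$ are independent and subgaussian, with variance proxy equal to their variance. By Bernstein's inequality, the squared norm of this vector is within a factor two of its mean $\|h[t]\|^2+4m/M$, except with probability $2e^{-cm}$. This implies (7). The noise bounds fail with probability at most $e^{-cm}$ each. Thus $\mathcal G'$ fails with probability at most $CLe^{-cm}\le n^{-30}$.

On $\mathcal G'$ we have $\|g[t]-a^\dagger[t]\|\le35L\le n^2$ for $t\in[T-4L,T]$. The ball in Step 5 then contains $u[t]$, so Lemma 2 gives

$$\|D(a[t]-a^\dagger[t])\|\le2\min\{n^2,\Delta_t\}.$$

For $t\in H$ it follows that $\|h[t]\|\le2\min\{n^2,\Delta_{t-1}\}+33$. With (7), this proves (5).

Let $\mathcal F_t$ be generated by $D$, all earlier frames, and the first three blocks of frame $t$. We have $\xi[t]=(B_t^TB_t-\mathrm{Id})h[t]+B_t^T\epsilon^4[t]$. Condition on $\mathcal F_t$ and on column $i$ of $B_t$. Then $\xi_i[t]$ is a linear combination of independent signs and Gaussians, so it is subgaussian with variance proxy $(1+\|h[t]\|^2)/m$.

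Set $\xi'[t]=\xi[t]$ if the first inequality of (7) holds at time $t$, and $\xi'[t]=0$ otherwise. Each $\xi'_i$ satisfies the hypotheses of Lemma 1.

On $\mathcal G'$ we have $1+\log(w([r,t])/w_r)\le7\log n$ for $[r,t]\subseteq H$. Apply Lemma 1(a) with $x=80\log n$, and take a union bound over $r\in H$. The probability that $\mathcal G'$ holds and $i$ is not regular is at most $n^{-78}$.

For every $i$, flatness gives $|\hat u_i[t]-z_i[t]|\le2\sqrt{\Lambda/w_t}$, so $w_te_i[t]^2\le8\Lambda+2w_t\xi_i[t]^2$. Also $\mathbb E(w_t\xi'_i[t]^2)^2\le C$. By the Cauchy–Schwarz inequality,

$$\mathbb E\Big[\mathbf 1_{\mathcal G'}\sum_{t\in H}\sum_{i\text{ not regular}}w_te_i[t]^2\Big]\le CNL\Lambda n^{-39}\le Kn^{-30}.$$

Let $\mathcal G$ be the part of $\mathcal G'$ on which (6) holds for all $t\in H$. Markov's inequality completes the proof. ∎

Two consequences of (4) will be used for a regular coordinate $i$. First, every subinterval of $H$ on which $u_i$ is constant is flat. Second, if $I\subseteq H$ is flat with center $b$, then

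$$|\bar u_i(I')-b|\le2\sqrt{\Lambda/w(I')}\qquad\text{for all intervals }I'\subseteq I.\tag{8}$$

The next lemma shows that each change costs only $O(\Lambda)$ in cumulative weighted error.

**Lemma 4.** *Let $i$ be regular. Let $U\subseteq(T-3L,T]$ be an interval of length at most $L$ in which $u_i$ has $q$ runs. Then $\sum_{t\in U}w_te_i[t]^2\le C\Lambda q$.*

*Proof.* We drop the index $i$. Cut $U$ greedily, from left to right, into maximal flat blocks. Each block but the last, extended by one frame, contains a change of $u$. So there are at most $q$ blocks, and they contain at most $2q$ runs in total. We may therefore assume that $U$ is flat.

Let $r=\min U$ and $W_t=w([r,t])$. For $t\in U$ we have $\hat I[t]=P_t\cup[r,t]$, where $P_t$ is the possibly empty part before $r$. Subintervals of flat intervals are flat, so $P_t$ can only shrink as $t$ increases. Call $t$ *early* if $w(P_t)>W_t$, and *late* otherwise. The early times precede the late ones.

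*Early times.* Let $t_1$ be the last early time and let $b$ be a center of $\hat I[t_1]$. For early $t$ we have $P_{t_1}\subseteq\hat I[t]$. Comparing both $\hat u[t]$ and $b$ with $\bar z(P_{t_1})$ gives

$$|\hat u[t]-b|\le3\sqrt{\Lambda/w(P_{t_1})}\le3\sqrt{\Lambda/W_{t_1}}.$$

Applying (8) to each run gives $\sum_{t=r}^{t_1}w_t(u[t]-b)^2\le4\Lambda q$. The early times thus contribute at most $C\Lambda q$.

*Late times.* Let $t_2$ be the first late time. For late $t$ we have $w(P_t)\le W_{t_2}\le W_t$. If $P_t$ is nonempty, flatness of $\hat I[t]$ gives

$$|\hat u[t]-\bar z([r,t])|\le\frac{w(P_t)}{W_t}\cdot2\sqrt{\frac{\Lambda}{w(P_t)}}\le\frac{2\sqrt{\Lambda W_{t_2}}}{W_t}.$$

If $P_t$ is empty, the left side is zero. Since $\sum_{t\ge t_2}w_t/W_t^2\le2/W_{t_2}$, the weighted sum of squares of these differences is at most $8\Lambda$.

Now let $b$ be a center of $U$, and write

$$\bar z([r,t])-u[t]=\bar\xi([r,t])+(\bar u([r,t])-b)+(b-u[t]).$$

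The weighted sums of squares of the first and third terms are at most $\Lambda$ and $4\Lambda q$, by (4) and (8). For the second term, apply the weighted Hardy inequality $\sum_tw_t\bar f([r,t])^2\le4\sum_tw_tf[t]^2$ [23, Theorem 332] to $f=u-b$. It gives $16\Lambda q$. ∎

The last lemma bounds the error at one time by the changes that lie near their detection threshold. Let $I_j(t)=(t-2^j,t]$. For $j<J$, let $\Gamma_j$ be the set of coordinates in which the target is not constant on $H_j$. Put $\Gamma_J=\Gamma_{J+1}=\{1,\dots,N\}$. In all cases $|\Gamma_j|\le2^{j+2}K$.

Let $\lambda_0,\dots,\lambda_J>0$ satisfy $\lambda_j\le2\lambda_{j+1}$. With $\psi(x)=\min\{|x|,1/|x|\}$ and $\psi(0)=0$, define

$$\phi_{ij}[t]=\min\Big\{1,\ \sum_F\psi\Big(\frac{u_i(F)-u_i[t]}{\lambda_j}\Big)\Big\}.$$

Here $F$ ranges over the runs of $u_i$ in $I_{j+1}(t)$, and $u_i(F)$ is the value on $F$. Let $\zeta_{ij}$ be the variable of Lemma 1(b) for the sequence $\xi'_i$, the interval $H_j$ and $W=\Lambda/\lambda_j^2$.

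**Lemma 5.** *Assume $\mathcal G$. Let $0\le j_0\le J$ and $t\in(T-2^{j_0+1},T]$, and suppose that $w(I_j(t))\ge\Lambda/\lambda_j^2$ for $j_0\le j\le J$. If $i$ is regular and $u_i$ is constant on $I_{j_0}(t)$, then for some $j\in[j_0,J]$,*

$$i\in\Gamma_j\qquad\text{and}\qquad e_i[t]^2\le C\lambda_j^2\min\{1,\ \phi_{ij}[t]+\zeta_{ij}/\Lambda\}.$$

*Proof.* The interval $I=\hat I_i[t]$ contains $I_{j_0}(t)$. Let $b$ be a center of $I$ and let $j_1=\lfloor\log_2|I|\rfloor$. By (8), $|u_i[t]-b|\le2\lambda_{j_0}$. Choose the largest $j\in[j_0,j_1]$ with $|u_i[t]-b|\le8\lambda_j$. Since $|\hat u_i[t]-b|\le\lambda_j$, we get $|e_i[t]|\le9\lambda_j$.

If $\phi_{ij}[t]>0$, then $i\in\Gamma_j$, because $I_{j+1}(t)\subseteq H_j$. The lemma therefore holds if $\phi_{ij}[t]\ge1/128$. Assume from now on that $\phi_{ij}[t]<1/128$.

Let $I'=I_j(t)$ if $j<j_1$, and $I'=I$ if $j=j_1$. In both cases $I_j(t)\subseteq I'\subseteq I\cap I_{j+1}(t)$. A run $F$ of $u_i$ in $I'$, with $d=u_i(F)-u_i[t]$, contributes $d\,w(F)/w(I')$ to $\bar u_i(I')-u_i[t]$.

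- If $|d|\le16\lambda_j$, the contribution has magnitude at most $|d|\le256\lambda_j\psi(d/\lambda_j)$.
- If $|d|>16\lambda_j$, then $|u_i(F)-b|\ge|d|/2$, and (8) gives $w(F)\le16\Lambda/d^2$. The magnitude is at most $16\lambda_j\psi(d/\lambda_j)$.

Consequently,

$$|\bar u_i(I')-u_i[t]|\le256\lambda_j\phi_{ij}[t]<2\lambda_j.\tag{9}$$

With (8), this gives $|u_i[t]-b|<4\lambda_j$. If $j<j_1$, the bound $4\lambda_j\le8\lambda_{j+1}$ would contradict the choice of $j$. Hence $j=j_1$ and $I'=I$.

The error bound now follows from (9) and $\bar\xi_i(I)^2\le\lambda_j^2\zeta_{ij}/\Lambda$. Finally, either $j=J$ or $I_{j+1}(t)$ is not flat. In both cases $i\in\Gamma_j$. ∎

## Appendix C: Proof of Theorem 1

We bound the accumulated weights from below by induction, from long time scales to short ones. Let $A\ge1$ be an absolute constant, to be fixed in Step 3. Until then, the constants $C$ do not depend on $A$ or $C_0$. We choose $C_0$ last, so that $\eta$ is small in terms of $A$.

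**Step 1: thresholds.** Let $J_S=\lceil\log_2(S/K)\rceil\le J$. Then $\eta(J_S+1)\le C\rho^2$ and $J_S+1\le\Lambda$. Fix an integer $k\ge1$, put $\nu=k\rho/\eta$, and define

$$\kappa_j=\begin{cases}\min\{1,\ 1/\rho+\nu/\Lambda+(\nu+j)2^{-j}\},&0\le j\le J_S,\\ 2^{J_S-j},&J_S<j\le J,\end{cases}$$

$$\Pi_j=\prod_{j<l\le J}(1+A\eta\kappa_l),\qquad\lambda_j^2=\frac{A\Lambda\Pi_j}{2^jm}.$$

These numbers are deterministic, and $\kappa_0=1$. Since $A\eta\le1$, we have $\lambda_j\le2\lambda_{j+1}$.

The bound $\eta\sum_j\kappa_j\le\eta(J_S+2)\le C\rho^2$ always holds. For $\rho>1$ we also have $\eta\sum_j\kappa_j\le C\rho+3\eta\nu+3\eta\le Ck\rho$. Therefore

$$\Pi_{-1}\le\exp\big(CA\min\{\rho^2,k\rho\}\big).\tag{10}$$

If $\rho\le1$, let $\mathcal G_k$ be the sure event. Otherwise, let $\mathcal G_k$ be the event that, for all $j\le J_S$ and $t\in(T-2^{j+1},T]$,

$$\sum_i\phi_{ij}[t]\le\frac{2^{j+3}K}\rho+\nu+j,\qquad\sum_{i\in\Gamma_j}\zeta_{ij}\le26\nu|\Gamma_j|.\tag{11}$$

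We bound its failure probability. For any fixed real $x$,

$$\mathbb E\psi(e^{-\rho\omega_i}x)\le\frac1\rho\int_{\mathbb R}e^{-|s|}ds=\frac2\rho.$$

Over all coordinates, at most $2^{j+1}K$ runs in $I_{j+1}(t)$ do not contain $t$. So $X=\sum_i\phi_{ij}[t]$ has mean at most $2^{j+2}K/\rho$. Its terms lie in $[0,1]$ and are independent, since the $i$th depends only on $\omega_i$. Hence $\mathbb Ee^X\le e^{2\mathbb EX}$, and the first inequality in (11) fails with probability at most $e^{-\nu-j}$.

Since $w_t\le m$ always, Lemma 1(b) applies with $\beta=4A\Pi_j$. By Jensen's inequality for the average over $\Gamma_j$, the second inequality in (11) fails with probability at most $(8A\Pi_j+3)e^{-\nu}$.

Sum over $j$ and $t$. Using (10), $J_S+1\le C\nu^2$ and $\nu\ge1/\eta$, we obtain

$$\mathbb P(\mathcal G_k^c)\le CA\nu^2e^{CA\eta\nu-\nu}\le e^{-k\rho/(2\eta)}.\tag{12}$$

In Steps 2 and 3 we work on $\mathcal G\cap\mathcal G_k$.

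**Step 2: large weights give small errors.** Consider the statements

$$(\mathrm P_j):\qquad w(I_j(t))\ge\frac{2^jm}{A\Pi_j}=\frac\Lambda{\lambda_j^2}\qquad\forall t\in(T-2^{j+1},T].$$

Suppose that $(\mathrm P_j)$ holds for all $j\ge j_0$, and let $t\in(T-2^{j_0+1},T]$. Let $\Gamma$ be a set of at most $2S$ regular coordinates that are constant on $I_{j_0}(t)$. Lemma 5 assigns a scale to each of them. Those with scale $j$ have total squared error at most

$$C\lambda_j^2\min\Big\{2S,\ |\Gamma_j|,\ \sum_{i\in\Gamma_j}\big(\phi_{ij}[t]+\zeta_{ij}/\Lambda\big)\Big\}\le C\lambda_j^2\,2^jK\kappa_j.$$

Here we use the first entry of the minimum when $j>J_S$, the second when $\kappa_j=1$, and (11) otherwise. Now $\lambda_j^22^jK\kappa_j=A\eta\kappa_j\Pi_j=\Pi_{j-1}-\Pi_j$. The sum over $j$ telescopes, and

$$\|e_\Gamma[t]\|^2\le C(\Pi_{j_0-1}-1).\tag{13}$$

**Step 3: the weights are large.** We prove $(\mathrm P_j)$ for $j=J,J-1,\dots,0$. Assume that it holds at all scales above $j$ but fails at scale $j$ and time $t$. Put $w_*=m/(A\Pi_j)$.

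If $j=J$, let $\ell=L$. If $j<J$, let $\ell$ be the largest integer in $[2^j,2^{j+1}]$ with $w((t-\ell,t])<\ell w_*$. In the latter case, $(\mathrm P_{j+1})$ forces $\ell<2^{j+1}$, and maximality gives $w_{t-\ell}>w_*$.

Let $U=[t-\ell,t-1]$. Define $\tilde w_s=w_s$ on $U$, except that $\tilde w_{t-\ell}=\min\{w_{t-\ell},w_*\}$. Then $\sum_{s\in U}\tilde w_s\le2\ell w_*$. The ratio $\tilde w_{t-\ell}/w_t$ is at least $1/\ell$ if $j<J$. If $j=J$, it is at least $n^{-5}$ by (5). In both cases its $\ell$th root is at least $1/2$. The inequality of arithmetic and geometric means, followed by (5), gives

$$\frac{m\ell}2\le m\sum_{s\in U}\frac{\tilde w_s}{w_{s+1}}\le C\sum_{s\in U}\tilde w_s(1+\Delta_s^2).\tag{14}$$

To bound $\sum_{s\in U}\tilde w_s\Delta_s^2$, split the coordinates into three classes.

- Those that are not regular contribute at most $K\ell$, by (6).
- The regular coordinates in $\Gamma_{j+1}$ have at most $|\Gamma_{j+1}|+K\ell\le9K\ell$ runs in $U$ altogether. By Lemma 4, they contribute at most $C\Lambda K\ell$.
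- The remaining coordinates exist only if $j+1<J$. Each $s\in U$ then lies in $(T-2^{j+2},T]$, and these coordinates are constant on $I_{j+1}(s)\subseteq H_{j+1}$. By (13) with $j_0=j+1$, they contribute at most $C\ell w_*\Pi_j$.

The right side of (14) is therefore at most $Cm\ell(1/A+\eta)$. This is a contradiction once $A$ is large and $\eta$ is small. We fix such an $A$ and absorb it into $C$.

**Step 4: part 1.** Every coordinate is constant on $I_0(T)=\{T\}$. So (13) with $j_0=0$ covers all regular coordinates at time $T$. By (6) and $(\mathrm P_0)$, the others contribute at most $K/w_T\le A\eta\Pi_0\le\Pi_{-1}-1$. With (10), we obtain

$$\Delta_T^2\le C\big(e^{C\min\{\rho^2,k\rho\}}-1\big)\qquad\text{on }\mathcal G\cap\mathcal G_k.$$

For $\rho\le1$, this gives $\Delta_T^2\le C\rho^2$ on $\mathcal G$. For $\rho>1$, it holds for every $k\ge1$, since the tracker does not depend on $k$. By (12),

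$$\mathbb E[\mathbf 1_{\mathcal G}\Delta_T^2]\le e^{C\rho}+\sum_{k\ge1}e^{C(k+1)\rho-k\rho/(2\eta)}\le2e^{C\rho}.$$

Step 5 of the tracker always ensures that $\|D(a[T]-a^\dagger[T])\|\le n^2+\|g[T]-a^\dagger[T]\|$. By Lemma 3 and the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes at most $Cn^{-11}$ to the mean square of this quantity. Since $M\le N$, this is at most $C\rho^2$. Finally, $\|D^{-1}\|\le e^\rho$, so

$$\mathbb E\|a[T]-a^\dagger[T]\|^2\le e^{2\rho}\big(4\,\mathbb E[\mathbf 1_{\mathcal G}\Delta_T^2]+C\rho^2\big).$$

This is at most $C\rho^2$ for $\rho\le1$ and at most $e^{C\rho}$ for $\rho>1$. Part 1 follows.

**Step 5: part 2.** Lemmas 3 and 4 also hold for $D=\mathrm{Id}$. Work on $\mathcal G$, and let $X_t=m/w_t$ and $q_t=\Delta_t^2/X_t$. Lemma 4 and (6) give

$$\sum_{t\in(T-L,T]}q_t\le C\Lambda(N+KL)/m\le C\eta L.$$

By (5), $X_{t+1}\le C_1(1+q_tX_t)$ for an absolute constant $C_1\ge1$. With $Y_t=\max\{X_t,C_1\}$, it follows that

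$$\log\frac{Y_{t+1}}{Y_t}\le\frac{Y_{t+1}}{Y_t}-1\le C_1q_t-\tfrac12\mathbf 1\{X_t>2C_1\}.$$

Sum over $t\in(T-L,T)$ and use $1\le Y_t\le n^5$. At most $1+10\log n+C\eta L\le L/20$ frames of $(T-L,T]$ have $X_t>2C_1$. By Markov's inequality, at most $L/20$ frames have $q_t>C\eta$, for a suitable $C$. In all other frames $\Delta_t^2=q_tX_t\le C\eta$, and (5) gives part 2. ∎

## Appendix D: Proof of Theorem 2

Let $\sigma=1$. Fix a scheme and a number $R>0$ such that $\mathbb E\|a[T]-a^\dagger[T]\|^2\le R$ for all targets and all large $T$. It suffices to prove both bounds with $\sqrt R$ in place of $\mathcal E$.

**Step 1: random targets.** Choose $K$ disjoint groups of $n_0=\lfloor n\rfloor$ coordinates, and a positive integer $\ell\le\min\{S/K,n^{1/4}\}$. An *item* is a pair $\alpha=(r,k)$, with age $1\le r\le\ell$ and group $1\le k\le K$. Independently for each item, let $V_\alpha$ be a coordinate vector with a uniform sign and a uniform location in group $k$. For a fixed array of amplitudes $\theta=(\theta_\alpha)$ and a large $T$, put

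$$a^\dagger[t]=\sum_{\alpha=(r,k)}\theta_\alpha V_\alpha\,\mathbf 1\{t>T-r\}.$$

Every realization is a target. With $Y=(y[1],\dots,y[T])$, define the mutual informations

$$G_T(\theta)=\mathsf I(V;Y\mid\Phi),\qquad F_\alpha(\theta)=\mathsf I(V_\alpha;Y\mid\Phi).$$

We use four facts.

*(i) Dependence on one amplitude.* By the chain rule, $G_T-F_\alpha=\mathsf I(V;Y\mid V_\alpha,\Phi)$. This does not depend on $\theta_\alpha$, because the contribution of a known item can be subtracted from $Y$.

*(ii) Information about one item.* Revealing the other items can only increase $F_\alpha$, since they are independent of $V_\alpha$. Item $\alpha$ is seen in $r$ frames through columns of norm at most one. Comparing with pure noise gives

$$0\le F_\alpha\le\min\{\log(2n_0),\ rM\theta_\alpha^2/2\}.\tag{15}$$

*(iii) Accuracy implies information.* In each group, list the $2\ell$ coordinates at which $|a_i[T]|$ is largest. Call an item *listed* if its location is on the list. Fano's inequality for lists, together with $\log(n_0/(2\ell))\ge\frac12\log n$, gives

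$$F_\alpha\ge\tfrac12\,\mathbb P(\alpha\text{ listed})\log n-\log2.\tag{16}$$

An item shares its location with another item with probability at most $\ell/n_0\le1/4$. Call an item *missed* if it does not share its location and is not listed. Each list contains at least $\ell$ coordinates that are not the location of any item. We can therefore match each missed item, at location $i$, to its own such coordinate $i'$ in the same group. Then $|a_{i'}[T]|\ge|a_i[T]|$, so the squared errors at $i$ and $i'$ add up to at least $\theta_\alpha^2/2$. Hence

$$\sum_\alpha\theta_\alpha^2\,\mathbb P(\alpha\text{ missed})\le2R.\tag{17}$$

*(iv) Information in one frame.* Suppose that $\theta$ vanishes at age $\ell$. Let $\theta^+_{(r,k)}=\theta_{(r-1,k)}$, with amplitude zero at age one. The pairs $(T,\theta)$ and $(T+1,\theta^+)$ define targets with the same law. The difference of their informations is the information added by $y[T+1]$. The random signs give $\mathbb E\|y[T+1]\|^2\le1+\|\theta\|^2$. The Gaussian entropy bound then yields

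$$G_{T+1}(\theta^+)-G_T(\theta)\le\frac M2\log(1+\|\theta\|^2).\tag{18}$$

**Step 2: the static bound.** Take $\ell=1$ and $\theta_\alpha^2=4R/K$. No locations are shared, so by (17) some item is listed with probability at least $1/2$. Then (15) and (16) give $2MR/K\ge\frac14\log n-\log2$. Thus

$$R\ge cK\log n/M,\tag{19}$$

as in [13]. If $S/K<4$, this proves both parts of the theorem, because $\rho$ is bounded in part 2.

Assume from now on that $S/K\ge4$. Let $J'\ge1$ be the largest integer with $\ell:=2^{J'+1}\le\min\{S/K,n^{1/4}\}$. Since $S/K\le n$, we have $J'\ge c\log(2S/K)$.

**Step 3: random amplitudes.** For an integer $Q\ge1$, put $\Theta=32QR/(KJ')$. Choose the smallest $Q$ for which $M\Theta2^{-Q}\le\frac1{100}\log n$. This condition holds as soon as $2^Q/Q\ge CR/\rho^2$, so

$$Q\le C\log(2+R/\rho^2).\tag{20}$$

Let $\vartheta_j=\sqrt{\Theta2^{-j}}$, and let $\delta_x$ be the point mass at $x$. Write an age $1\le r<\ell$ as $r=2^j(1+f)$ with $0\le f<1$, and define

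$$\mu_r=\frac1Q\Big((1-f)\delta_{\vartheta_j}+\sum_{l=1}^{Q-1}\delta_{\vartheta_{j+l}}+f\delta_{\vartheta_{j+Q}}\Big).$$

Set $\mu_0=\mu_\ell=\delta_0$. An item of age $2\le r<\ell$ has *scale* $j=j(\alpha)$ if $2^j<r\le2^{j+1}$. For such an item,

$$\mu_{r-1}-\mu_r=\frac{2^{-j}}Q\big(\delta_{\vartheta_j}-\delta_{\vartheta_{j+Q}}\big).\tag{21}$$

For $\tau\in[0,1]$, draw the amplitudes independently, with $\theta_{(r,k)}\sim(1-\tau)\mu_r+\tau\mu_{r-1}$. Let $\bar G_T(\tau)$ be the average of $G_T(\theta)$ under this law.

At $\tau=0$ we have $\mathbb E\|\theta\|^2\le2K(J'+1)\Theta/Q\le128R$. The shift $\theta\mapsto\theta^+$ maps the law at $\tau=0$ to the law at $\tau=1$. By (18) and Jensen's inequality,

$$\bar G_{T+1}(1)-\bar G_T(0)\le\frac M2\log(1+128R).$$

Moreover, $0\le\bar G_T\le K\ell\log(2n_0)$ uniformly in $T$. So there are arbitrarily large $T$ with $\bar G_T(1)\le\bar G_{T+1}(1)+1$. Fix one of them. Then

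$$\bar G_T(1)-\bar G_T(0)\le\frac M2\log(1+128R)+1.\tag{22}$$

**Step 4: the derivative in $\tau$.** Fix $\tau$. Let $f_\alpha(\vartheta)$ be the average of $F_\alpha$ over the other amplitudes, with $\theta_\alpha=\vartheta$. The measure $\mu_{r-1}-\mu_r$ has total mass zero, so the product rule and fact (i) give

$$\bar G_T'(\tau)=\sum_{\alpha=(r,k)}\int f_\alpha\,d(\mu_{r-1}-\mu_r).$$

The items of age one contribute at least $-K\log(2n_0)\ge-2K\log n$. The items of age $\ell$ contribute a nonnegative amount, since $f_\alpha(0)=0$. For the other items we use (21). By (15),

$$f_\alpha(\vartheta_{j(\alpha)+Q})\le M\Theta2^{-Q}\le\tfrac1{100}\log n.$$

The sum of $2^{-j(\alpha)}$ over these items is at most $2KJ'$. Their negative terms therefore total at least $-KJ'\log n/(50Q)$.

Among their nonnegative terms, keep only those from the set $\mathcal V$ of items with $2^j<r\le3\cdot2^{j-1}$ for some $1\le j\le J'$. We have $\sum_{\alpha\in\mathcal V}2^{-j(\alpha)}=KJ'/2$. Each item in $\mathcal V$ has amplitude $\vartheta_{j(\alpha)}$ with probability at least $1/(2Q)$. Let $\pi_\alpha$ be the probability that it is missed, given that it has this amplitude. Averaging (17) over $\theta$ gives

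$$\sum_{\alpha\in\mathcal V}2^{-j(\alpha)}\pi_\alpha\le\frac{4QR}\Theta=\frac{KJ'}8.$$

Given this amplitude, the item is listed with probability at least $3/4-\pi_\alpha$. By (16), for large $n$,

$$\sum_{\alpha\in\mathcal V}2^{-j(\alpha)}f_\alpha(\vartheta_{j(\alpha)})\ge KJ'\Big(\frac{\log n}8-\frac{\log2}2\Big)\ge\frac{KJ'\log n}{10}.$$

Collecting the terms, we obtain for every $\tau$

$$\bar G_T'(\tau)\ge\frac{KJ'\log n}{13Q}-2K\log n.$$

**Step 5: conclusion.** Integrate over $\tau$ and compare with (22). Using (20) and $J'\ge c\log(2S/K)$, we find

$$\rho^2\le C\log\Big(2+\frac R{\rho^2}\Big)\Big(\log(1+R)+\frac{K\log n}M\Big).\tag{23}$$

By (19), the last factor is at most $CR$. So either $R\ge\rho^2$, or (23) gives $\rho^2\le CR$. This proves part 1, and also part 2 when $\rho\le1$.

Now let $\rho>1$ and $M\ge K\log n$. Part 1 gives $R\ge c$. Both factors in (23) are then at most $C\log(1+\sqrt R)$. Hence $\log(1+\sqrt R)\ge c\rho$, which proves part 2. ∎
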